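\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\eps{\varepsilon}
\let\phi=\varphi
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}

\title{Speeds in the supermarket model\\ with general inputs and feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ queues with arbitrary neighbourhoods under \emph{join the least weighted queue} routing. MacPhee, Menshikov and Vachkovskaia proved that in the Markov case the associated random walk splits into clusters with constant speeds, up to an error $t^{1-\eps}$. They suggested that this might persist with general inputs and with Jackson-style feedback. We determine when it does. Without feedback it holds for all inputs that have rates, by a pathwise bound, and the error for the Markov walk is of exact order $\sqrt{t\log\log t}$. With exponential service it holds for the queue lengths under every feedback matrix. If arrivals are also Poisson, the error is at most $\sqrt{2\alpha t\log\log t}\,(1+o(1))$, where $\alpha$ is the total event rate, and this bound is best possible. With feedback and deterministic service times the speeds need not exist.
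\end{abstract}

\section{Introduction}

In the supermarket model jobs arrive at sets of stations, called neighbourhoods, and each job must choose one station of its neighbourhood. Under \emph{join the least weighted queue} (JLW) it chooses a station $j$ that minimises $w_jx_j$, where $x_j$ is the queue length and $w_j>0$ is a fixed weight. Equal weights give \emph{join the shortest queue} (JSQ). Conditions for stability were found by Foley and McDonald \cite{FMcD}, Dai, Hasenbein and Kim \cite{DHK} and Bramson \cite{B}, among others. Our concern is the rate at which the queues grow, whether or not the system is stable.

MacPhee, Menshikov and Vachkovskaia \cite{MMV} took Poisson arrivals and exponential service, and replaced the queue length process $X(t)$ by the random walk $\xi(t)$ obtained by removing the reflection at $0$. A static flow problem divides the stations into clusters $C_k$ with values $V_k$. Their main result, Theorem 4 of \cite{MMV}, is that for small $\eps>0$, almost surely,
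\begin{equation}\label{old}
 |w_j\xi_j(t)-V_kt|<t^{1-\eps}\qquad\text{for all } j\in C_k \text{ and all large } t .
\end{equation}
They conjectured that the clustering survives general arrival streams and service times. More cautiously, they raised the same question for systems in which served jobs are fed back.

Most related work concerns dynamics with a convex potential. Fluid models of least-load routing were analysed by Alanyali and Hajek \cite{AH}, and growth rates in overloaded Max-Weight networks by Shah and Wischik \cite{SW}. The strongest error bound we know is that of Sharifnassab, Tsitsiklis and Golestani \cite{STG1,STG2}: a perturbed subgradient flow of a piecewise linear convex function stays within a constant multiple of the cumulative perturbation from the unperturbed flow. The Markov walk is such a flow with a martingale perturbation, so their theorem can be used to replace $t^{1-\eps}$ in (\ref{old}) by $O(\sqrt{t\log\log t})$.

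Feedback is a different matter. For ordinary Jackson networks, which offer no choice of queue, growth rates come from a traffic equation (Goodman and Massey \cite{GM}). For JSQ networks with feedback and more than two stations, \cite{DHK} shows that mean values do not even decide stability, which can depend on distributions and on how ties are broken. So there is no fluid equation determined by the mean data from which to start. Overload in deterministic monotone flow networks is treated in \cite{CLS}, but we know of no earlier proof that speeds exist in general JSQ networks with feedback.

Our main result, Theorem \ref{feedback}, shows that with exponential service they always do. The clusters are those of \cite{MMV}, computed from effective rates. For Poisson arrivals we obtain the optimal error bounds, in mean and almost surely. Theorem \ref{path} is a pathwise bound that proves the conjecture on speeds for general inputs without feedback, and Theorem \ref{walk} shows that $\sqrt{t\log\log t}$ is the true error in (\ref{old}) at every station. Theorem \ref{counter} shows that feedback and general service cannot be allowed together.

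The proofs combine a deterministic barrier lemma with the backward construction of Loynes \cite{L} and a concentration inequality. Saturating part of a monotone network, as we do below, is a familiar device, see \cite{BF}.

\subsection{Model details and notation}

The stations form the set $C_0=\{1,\dots,N\}$. The neighbourhoods are non-empty sets $S_i\subseteq C_0$, indexed by a finite set $\calN$. We write $\|\cdot\|$ for the $\ell^1$ norm and put
\[
 \bar w=\max_j w_j,\quad \gamma(U)=\sum_{j\in U}\frac1{w_j},\quad \gamma=\gamma(C_0),\quad
 \kappa=5\gamma\bar w^2,\quad \ell(t)=\sqrt{2t\log\log t}.
\]
For JSQ with unit weights $\kappa=5N$. A job \emph{offered} to $S_i$ in state $x$ joins a station of $S_i$ with minimal $w_jx_j$.

\begin{df}[Static speeds]
Let $\lambda_i\ge0$ and $\mu_j\ge0$. A static policy $\pi$ assigns to each $i$ a probability vector $\pi(i)$ on $S_i$, and has drifts $v_j(\pi)=\sum_i\lambda_i\pi(i)_j-\mu_j$. These vectors form a compact convex set. We denote by $v=v(\lambda,\mu)$ its unique element minimising $\sum_jw_jv_j^2$. The \emph{clusters} $C_1,\dots,C_K$ are the level sets of $j\mapsto w_jv_j$, with values $V_1>\dots>V_K$.
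\end{df}

Lemma \ref{static} shows that these are the $C_k$ and $V_k$ of \cite{MMV}.

\begin{df}[Systems without feedback]
Let $A_i$ and $R_j$ be right-continuous counting functions that vanish at $0$. By time $t$, $A_i(t)$ jobs have been offered to $S_i$. For the \emph{walk} $\xi(t)\in\Z^N$, the number of departures from $j$ by time $t$ is $R_j(t)$. For the \emph{queue} $X(t)\in\N^N$ we require $R_j$ to have unit jumps, and the number of departures is $R_j(\tau_j(t))$, where $\tau_j(t)$ is the time in $[0,t]$ during which $X_j>0$. Simultaneous events are processed one at a time in any order. Given rates $\lambda,\mu$, put
\[
 \omega(t)=\sum_i\sup_{s\le t}|A_i(s)-\lambda_is|+\sum_j\sup_{s\le t}|R_j(s)-\mu_js| .
\]
\end{df}

\begin{df}[Networks with feedback]\label{net}
External jobs are offered to $S_i$ at rate $\lambda_i$. A job that completes service at $j$ is removed from $j$. It is then offered to $S_i$ with probability $p_{ji}$, or leaves with probability $p_{j0}=1-\sum_ip_{ji}$. Each job offered to $S_i$ carries an independent random ordering of $S_i$, whose law may depend on $i$, and joins the first minimiser in that ordering.

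The network has \emph{exponential service} if completions at $j$ occur at the rings of an independent Poisson clock of rate $\mu_j\ge0$, a ring being ignored when $X_j=0$. It is \emph{Markov} if in addition the external streams are independent Poisson processes. In that case $\alpha=\sum_i\lambda_i+\sum_j\mu_j$ is its total event rate.
\end{df}

Random orderings include the uniform tie-breaking of \cite{MMV} and fixed priorities. The \emph{Markov walk} is the walk with independent Poisson $A_i$ and $R_j$, all $\mu_j>0$, and ties broken as in Definition \ref{net}.

\subsection{Results}

We begin with a statement that involves no probability.

\begin{theo}\label{path}
Consider a system without feedback, with arbitrary inputs and ties resolved in any way. For all $\lambda,\mu$, with $v=v(\lambda,\mu)$, and for all $j$ and $t$,
\begin{align*}
 w_j|\xi_j(t)-v_jt|&\le\max_lw_l|\xi_l(0)|+\kappa(\omega(t)+1),\\
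 w_j|X_j(t)-v_j^+t|&\le\max_lw_lX_l(0)+\kappa(\omega(t)+1).
\end{align*}
\end{theo}

Thus $w_j\xi_j(t)/t\to V_k$ and $w_jX_j(t)/t\to V_k^+$ on $C_k$ whenever $A_i(t)/t\to\lambda_i$ and $R_j(t)/t\to\mu_j$. For renewal inputs with finite variances the error is $O(\ell(t))$ almost surely, by the law of the iterated logarithm, whatever the dependence between the streams. A walk with feedback is also covered, since its servers never idle and feedback only adds to the $A_i$.

In the setting of (\ref{old}) the order $\ell(t)$ is exact.

\begin{theo}\label{walk}
For the Markov walk, for every station $j$ and either sign, almost surely
\[
 \Bigl(\sum_l\frac1{w_l^2\mu_l}\Bigr)^{-1/2}\le\limsup_{t\to\infty}\frac{\pm w_j(\xi_j(t)-v_jt)}{\ell(t)}\le w_j\sqrt\alpha .
\]
\end{theo}

For queues with feedback, idleness at one station changes the input to others. The next theorem makes no assumption on the feedback matrix or on the load. In particular it allows critical stations, and parts of the network that jobs cannot leave.

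\begin{theo}\label{feedback}
Consider a network with feedback and exponential service.
\begin{enumerate}[(i)]
\item Suppose the external streams are jointly stationary and ergodic, with finite intensities $\lambda_i$ and no simultaneous arrivals. For the network started empty the limits $\rho_j=\lim_{t\to\infty}\P(X_j(t)>0)$ exist. Put
\[
 \hat\mu_j=\rho_j\mu_j,\qquad \hat\lambda_i=\lambda_i+\sum_j\hat\mu_jp_{ji},\qquad \hat v=v(\hat\lambda,\hat\mu).
\]
Then $X(t)/t\to\hat v$ almost surely from every initial state. So the weighted queues have a common speed on each cluster of $(\hat\lambda,\hat\mu)$.
\item If the network is Markov then, for a constant $c$ depending only on $N$ and $w$,
\[
 \E\sup_{s\le t}\|X(s)-\hat vs\|\le\|X(0)\|+c\sqrt{\alpha t}\qquad\text{for all }t\ge0 .
\]
\item If the network is Markov (with $\alpha>0$) there are constants $\sigma_j$ such that almost surely
\[
 \limsup_{t\to\infty}\frac{|X_j(t)-\hat v_jt|}{\ell(t)}=\sigma_j,\qquad \frac{\hat v_j}{\sqrt{2\alpha}}\le\sigma_j\le\sqrt\alpha .
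\]
\end{enumerate}
\end{theo}

\begin{rmk}
An overloaded M/M/1 queue has $\sigma_1=\sqrt\alpha$ and mean deviation of order $\sqrt{\alpha t}$. Hence neither the constant in the upper bound of (iii) nor the order in (ii) can be improved. We give no closed form for $\rho$, and the examples in \cite{DHK} suggest that there is none in terms of mean values. However (ii) shows that $\E X(t)/t$, for the empty start, approximates $\hat v$ to within $c\sqrt{\alpha/t}$, however close the network is to criticality.
\end{rmk}

Exponential service cannot be dropped from Theorem \ref{feedback}, even from part (i).

\begin{theo}\label{counter}
There is a finite JSQ network with feedback, Poisson arrivals, uniform tie-breaking and deterministic service times that has the following property. For every $\eps>0$ there is an initial state from which, with probability at least $1-\eps$, three stations $j$ satisfy
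\[
 \liminf_{t\to\infty}\frac{X_j(t)}t=0,\qquad\limsup_{t\to\infty}\frac{X_j(t)}t\ge\frac1{11}.
\]
\end{theo}

Oscillations of growing amplitude are well known in multiclass networks with priority service \cite{RS}. Here there is a single class, and the routing produces them.

We do not identify the constants $\sigma_j$, we obtain no rate with feedback when the arrivals are not Poisson, and we do not treat the recurrence in shape also studied in \cite{MMV}.

\section{Proofs}

\subsection{Preliminaries for Theorem \ref{path}}

The link between quadratic minimisation and lexicographic optimality goes back to Fujishige \cite{F}. We need only the following.

\begin{lem}\label{static}
There is a static policy $\pi$ with $v(\pi)=v$ whose supports $T_i=\{l:\pi(i)_l>0\}$ satisfy
\begin{equation}\label{support}
 w_lv_l\le w_jv_j\qquad\text{for all } l\in T_i,\ j\in S_i .
\end{equation}
For every $U\subseteq C_0$,
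\begin{equation}\label{cut}
 \sum_{i:\,T_i\subseteq U}\lambda_i\ \le\ \sum_{j\in U}(\mu_j+v_j)\ \le\sum_{i:\,T_i\cap U\ne\emptyset}\lambda_i .
\end{equation}
The $C_k$ and $V_k$ form the hierarchical minimax decomposition of \cite{MMV}.
\end{lem}

\begin{proof}
Take a minimising $\pi$. Moving mass of $\pi(i)$ from $l\in T_i$ to $j\in S_i$ changes the objective at rate $2\lambda_i(w_jv_j-w_lv_l)$. This gives (\ref{support}) when $\lambda_i>0$. When $\lambda_i=0$ we are free to choose $\pi(i)$ so that (\ref{support}) holds. The middle term of (\ref{cut}) equals $\sum_i\lambda_i\sum_{j\in U}\pi(i)_j$, which gives both inequalities.

By (\ref{support}), $\pi$ sends into $U=C_1\cup\dots\cup C_k$ only streams with $S_i\subseteq U$. So $\sum_Uv_j(\pi')\ge\sum_Uv_j$ for every static $\pi'$. If $\pi'$ has weighted drift $V_n$ throughout $C_n$ for each $n<k$, it follows that its largest weighted drift on $C_k$ is at least $V_k$, with equality only if the weighted drift is $V_k$ throughout $C_k$. Since $\pi$ attains all these values, they solve the successive minimax problems of \cite{MMV}.
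\end{proof}

The next lemma turns control of the total length of a group of long queues into control of each queue. It is similar in spirit to the use of an invariant convex set by Dupuis and Ishii \cite{DI}. Fix $G\subseteq C_0$ and $h\ge0$. Call a non-empty set $U\subseteq G$ \emph{high} for $z\in\R^G$ if
\[
 z_j\ge h+2\bar w\quad\text{and}\quad z_j\ge z_l+2\bar w\qquad\text{for all } j\in U,\ l\in G\setminus U .
\]

\begin{lem}\label{barrier}
Let $z(m)\in\R^G$ and $u_U(m)\in[-\omega,\omega]$ be given for $0\le m\le n$ and non-empty $U\subseteq G$, with $z_j(0)\le h$ and $u_U(0)=0$. Put
\[
 \phi_U(m)=\sum_{j\in U}\frac{z_j(m)}{w_j}-u_U(m).
\]
Suppose that $\phi_U(m)\le\phi_U(m-1)$ whenever $m\ge1$ and $U$ is high for $z(m)$. Then $z_j(m)\le h+\kappa(\omega+1)$ for all $j$ and $m$.
\end{lem}

\begin{proof}
Set $\phi_\emptyset=u_\emptyset=0$, $M=2\bar w^2(\omega+1)$ and
\[
 b(a)=ha+Ma(2\gamma-a),\qquad \Psi(m)=\max_{U\subseteq G}\bigl[\phi_U(m)-b(\gamma(U))\bigr].
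\]
Then $\Psi\ge0$ and $\Psi(0)=0$. Suppose that a non-empty $U$ attains the maximum at step $m\ge1$, and let $H=h+2M(\gamma-\gamma(U))\ge h$. Comparing $U$ with $U\setminus\{j\}$ for $j\in U$, and with $U\cup\{l\}$ for $l\in G\setminus U$, gives
\begin{align*}
 z_j(m)&\ge H+M/w_j-2\omega w_j\ge H+2\bar w,\\
 z_l(m)&\le H-M/w_l+2\omega w_l\le H-2\bar w .
\end{align*}
So $U$ is high, and $\Psi(m)\le\phi_U(m-1)-b(\gamma(U))\le\Psi(m-1)$. By induction $\Psi\equiv0$. Taking $U=\{j\}$ we get $z_j(m)\le h+\omega\bar w+2M\gamma$. This is at most $h+\kappa(\omega+1)$ because $\gamma\bar w\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{path}}

Write $Y$ for either process and $D_j$ for its departure counts. For the walk put $\tau_j(s)=s$ and $v'=v$, and for the queue put $v'=v^+$. Cut $[0,t]$ into finitely many steps, each of which is a single event or a time interval free of events. We apply Lemma \ref{barrier} along these steps, with $G=C_0$, $h=\max_lw_l|Y_l(0)|$ and $\omega=\omega(t)$.

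For the upper bound let $s$ denote the current time, let $\calN(U)=\{i:T_i\subseteq U\}$, and put
\[
 z_j=w_j(Y_j-v_j's),\qquad
 u_U=\sum_{i\in\calN(U)}(A_i-\lambda_is)-\sum_{j\in U}(D_j-\mu_j\tau_j).
\]
We have $|u_U|\le\omega$. This holds also between simultaneous events, where each count lies between its left limit and its value. If $J_U$ counts the jobs that have joined $U$, then
\begin{equation}\label{phi}
\begin{split}
 \phi_U=\sum_{j\in U}Y_j(0)&+\Bigl[J_U-\sum_{i\in\calN(U)}A_i\Bigr]\\
 &+s\Bigl[\sum_{i\in\calN(U)}\lambda_i-\sum_{j\in U}(\mu_j+v_j')\Bigr]+\sum_{j\in U}\mu_j(s-\tau_j).
\end{split}
\end{equation}
Suppose $U$ is high at the end of a step. The second bracket is at most $0$ by (\ref{cut}). The last sum vanishes for the walk. For the queue it is unchanged by the step, because it can only grow during an event-free interval, and then $z_j>0$ forces $X_j>0$ throughout the interval for $j\in U$.

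The first bracket can only increase if a job offered to $S_i$, with $i\notin\calN(U)$, joins some $j\in U$. In that case pick $l\in T_i\setminus U$. After the step, JLW gives $w_jY_j\le w_lY_l+\bar w$, while (\ref{support}) gives $w_jv_j'\ge w_lv_l'$. Hence $z_j\le z_l+\bar w$, which is impossible as $U$ is high. So $\phi_U$ does not increase, and Lemma \ref{barrier} gives the upper bound.

For the lower bound use $v$ in place of $v'$, take $\calN(U)=\{i:T_i\cap U\neq\emptyset\}$, and reverse the signs of $z$ and $u_U$. The right side of (\ref{phi}) is now $-\phi_U$. Its second bracket is at least $0$ by (\ref{cut}), and its last sum never decreases. The first bracket can only decrease if a job offered to $S_i$, with $i\in\calN(U)$, joins some $j\notin U$. For $l\in T_i\cap U$ the same two inequalities then give $z_l\le z_j+\bar w$, so $U$ is not high. Lemma \ref{barrier} yields $w_j(Y_j(t)-v_jt)\ge-h-\kappa(\omega+1)$. For the queue we combine this with $X_j\ge0$. \qed

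\subsection{Preliminaries for Theorems \ref{walk} \& \ref{feedback}}

In a network with exponential service, an \emph{event} is an external arrival or a ring. We mark each event in advance with the job's destination and its tie-breaking order. An event then acts on states by a deterministic map $f$. We extend $f$ to $(\N\cup\{\infty\})^N$ by the rule $\infty\pm1=\infty$.

\begin{lem}\label{mono}
Each $f$ preserves the coordinatewise order and commutes with increasing limits. For finite states $x,y$,
\begin{equation}\label{contract}
 \|(f(x)-f(y))^+\|\le\|(x-y)^+\|,\qquad\|(f(x)-x)^\pm\|\le1 .
\end{equation}
In particular $\|f(x)-f(y)\|\le\|x-y\|$. The inequalities also hold for the events of the Markov walk.
\end{lem}

\begin{proof}
Let $y\le x$, and suppose an offered job joins $j$ in state $y$. If $y_j<x_j$ or $y_j=\infty$ the order is preserved. If $y_j=x_j<\infty$ then $j$ is also the first minimiser in state $x$, and again the order is preserved. This is the coupling in Lemma 3 of \cite{MMV}.

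At a ring of $j$ with $y_j>0$, both states lose a job at $j$ and then receive the same offer, if any. If $y_j=0<x_j$ then $f(y)=y\le x-e_j\le f(x)$, where $e_j$ is the $j$th unit vector. If $x_j=0$ neither state changes.

Along an increasing sequence, coordinates with a finite limit are eventually constant. So the effect of $f$ on them is eventually the same as at the limit, and $f$ commutes with increasing limits.

For finite $y\le x$, a job leaves the network from $y$ only if one leaves from $x$. Hence $\|f(x)-f(y)\|\le\|x-y\|$. For general $x,y$ we argue as Crandall and Tartar \cite{CT} do:
\[
 \|(f(x)-f(y))^+\|\le\|f(x\vee y)-f(y)\|\le\|x\vee y-y\|=\|(x-y)^+\| .
\]
The second inequality in (\ref{contract}) is clear. For the walk the proof is the same, with every ring acting.
\end{proof}

We use Bernstein's inequality for Poisson functionals, see Wu \cite{Wu}. Let $Z$ be an integrable function of a Poisson process with total intensity at most $a$, and suppose that adding one point changes $Z$ by at most $1$. Then
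\begin{equation}\label{bern}
 \P(|Z-\E Z|\ge r)\le2\exp\Bigl(-\frac{r^2}{2a+2r/3}\Bigr),\qquad r>0 .
\end{equation}
By (\ref{contract}), inserting one event changes each coordinate of a Markov network or Markov walk $Y$ by at most $1$ at all later times. So (\ref{bern}) holds with $a=\alpha t$ for $Z=Y_j(t)$, and for $Z=\sup_{s\le t}|Y_j(s)-\beta s|$ with any constant $\beta$.

\begin{lem}\label{chain}
If $Y$ is a Markov network with $N$ stations and a fixed initial state, then
\[
 \E\sup_{s\le t}\|Y(s)-\E Y(s)\|\le c_N\sqrt{\alpha t},
\]
where $c_N$ depends only on $N$.
\end{lem}

\begin{proof}
Rescale time so that $\alpha=1$. For $t\le1$ it is enough to count events, so we may assume $t=2^n$ with $n\ge0$. Let $\calF_s$ be generated by the events up to time $s$. For a dyadic interval $I=(a,b]\subseteq(0,t]$ of length at least $1$, let $Y'$ agree with $Y$ up to time $a$ and use independent events on $I$. Put
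\[
 \eta_I=\E\bigl(\|Y(b)-Y'(b)\|\bigm|\calF_b\bigr).
\]
Applying (\ref{bern}) conditionally on $\calF_a$ gives $\E\eta_I^4\le c|I|^2$, with $c$ depending only on $N$. For $s\ge b$, run $Y$ and $Y'$ with common events after time $b$. Lemma \ref{mono} gives
\[
 \bigl\|\E(Y(s)\mid\calF_b)-\E(Y(s)\mid\calF_a)\bigr\|\le\eta_I .
\]
For an integer $s\le t$, the interval $(0,s]$ is a disjoint union of dyadic intervals of distinct lengths. By telescoping,
\[
 \|Y(s)-\E Y(s)\|\le\sum_{k=0}^n\ \max_{|I|=2^{-k}t}\eta_I .
\]
The $k$th term has mean at most $(2^k\cdot c\,4^{-k}t^2)^{1/4}=c^{1/4}2^{-k/4}\sqrt t$, which is summable in $k$. Between consecutive integers, $\E Y$ moves by at most $2$ and $Y$ by at most twice the number of events. The largest number of events in one of the $t$ unit intervals has mean $O(t^{1/4})$, again by fourth moments.
\end{proof}

\subsection{Proof of Theorem \ref{feedback}}

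By Lemma \ref{mono}, changing the initial state from $0$ to $x$ moves the path by at most $\|x\|$. So we assume $X(0)=0$.

\medskip\noindent\emph{(i)} Extend the marked event process to a stationary process on $\R$. It is ergodic, since the Poisson clocks are mixing and independent of the arrivals, and the marks are independent. Let $X^s$ be the network started empty at time $s$, so that $X=X^0$. By Lemma \ref{mono}, as $s\downarrow-\infty$ the state $X^s(t)$ increases to a limit $X^*(t)\in(\N\cup\{\infty\})^N$. The process $X^*$ is a stationary function of the past events and evolves by the same maps $f$. Therefore
\[
 \rho_j(L):=\P(X_j(L)>0)=\P(X_j^{-L}(0)>0)\ \uparrow\ \P(X_j^*(0)>0)=\rho_j .
\]
For $t\ge L$ we have
\[
 X^{t-L}(t-)\le X(t-)\le X^*(t-).
\]
Consider rings at $j$ marked with destination $i$, where $i=0$ means exit. Those at times $t$ with $X_j^{t-L}(t-)>0$ form a stationary ergodic point process. Its intensity is $\mu_jp_{ji}\rho_j(L)$, because the clocks are Poisson and independent of the past. Likewise those with $X_j^*(t-)>0$ form one of intensity $\mu_jp_{ji}\rho_j$. Apply the ergodic theorem to both and let $L\to\infty$. It follows that the actual completions of this type in $X$ have long-run rate $\hat\mu_jp_{ji}$ almost surely.

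Let $D_j(t)$ count all completions at $j$, and let $A_i(t)$ count all jobs offered to $S_i$, whether external or fed back. We have shown that $D_j(t)/t\to\hat\mu_j$ and $A_i(t)/t\to\hat\lambda_i$. Path by path, $X$ is the \emph{walk} with inputs $A_i$ and $R_j=D_j$. Theorem \ref{path} allows arbitrary inputs, so $X(t)/t\to\hat v$. In particular $\hat v\ge0$.

\medskip\noindent\emph{(ii)} We use induction on $N$, the case of no stations being trivial. Below $c$ denotes constants depending only on $N$ and $w$. If $\alpha t<1$ the claim follows by counting arrivals, since $\|\hat v\|\le\alpha$. So let $\alpha t\ge1$.

The event $\{X_j^*(0)=\infty\}$ is shift invariant and so has probability $0$ or $1$. Let $G$ be the set of stations for which it has probability $1$, and let $F=C_0\setminus G$. For $j\in F$ the family $X_j(t)\le X_j^*(t)$ is tight, so $\hat v_j=0$.

\smallskip\noindent\emph{Case 1: $G\ne\emptyset$.} Let $\bar X$ start from $0$ on $F$ and from $\infty$ on $G$, and use the same events as $X$. By Lemma \ref{mono},
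\begin{equation}\label{sandwich}
 X(s)\le\bar X(s)\le X^*(s),\qquad s\ge0 .
\end{equation}
The restriction $\bar X_F$ is itself a Markov network, with total rate at most $\alpha$. Indeed, rings in $G$ act as external Poisson arrivals, a neighbourhood meeting $F$ is replaced by its intersection with $F$, and a job offered to a neighbourhood inside $G$ leaves. By (\ref{sandwich}) this network is tight, so its speeds vanish. The induction hypothesis now shows that
\begin{equation}\label{h}
 h:=\max_{l\in F}\sup_{s\le t}w_lX_l(s)\qquad\text{satisfies}\qquad\E h\le c\sqrt{\alpha t},
\end{equation}
where $h=0$ if $F$ is empty.

Take the sets $T_i$ of Lemma \ref{static} for the rates $(\hat\lambda,\hat\mu)$. For non-empty $U\subseteq G$ let
\[
 \calN(U)=\{i:S_i\subseteq G,\ T_i\subseteq U\},
\]
and let $\bar A_U(s)$ count the jobs offered to these neighbourhoods in $\bar X$. The pair $(\bar X_F,\bar A_U)$ is again a Markov network, in which $\bar A_U$ is the queue at one extra station of service rate $0$. Thus Lemma \ref{chain} applies to $\bar A_U$. Let $R_j$ count the rings at $j$ and put
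\[
 u_U(s)=\bar A_U(s)-\E\bar A_U(s)-\sum_{j\in U}(R_j(s)-\mu_js),\qquad\omega=\max_U\sup_{s\le t}|u_U(s)| .
\]
By Lemma \ref{chain} and Doob's inequality, $\E\omega\le c\sqrt{\alpha t}$. Also (\ref{sandwich}) gives $\P(\bar X_j(s)>0)\le\rho_j$ for every $j$, and so by (\ref{cut})
\begin{equation}\label{drift}
 \frac d{ds}\E\bar A_U(s)\le\sum_{i\in\calN(U)}\hat\lambda_i\le\sum_{j\in U}(\mu_j+\hat v_j).
\end{equation}

We apply Lemma \ref{barrier} on $G$ to $z_j=w_j(X_j-\hat v_js)$. A step is now an event-free interval or one event, including any re-routing it causes. We have
\[
 \phi_U=\Bigl[\sum_{j\in U}(X_j+R_j)-\bar A_U\Bigr]+\Bigl[\E\bar A_U-s\sum_{j\in U}(\mu_j+\hat v_j)\Bigr].
\]
The second bracket never increases, by (\ref{drift}). The first changes only at events. Suppose $U$ is high just after an event. Then $X_j\ge2$ for $j\in U$, so these stations were non-empty before the event, and a ring in $U$ did remove a job. The first bracket can therefore only increase if a job offered to some $S_i$ joins some $j\in U$. In that case, after the event,
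\[
 w_jX_j\le w_lX_l+\bar w\qquad\text{for all } l\in S_i .
\]
If some $l\in S_i$ were in $F$ we would have $z_j\le h+\bar w$. So $S_i\subseteq G$. If some $l\in T_i$ were outside $U$, then (\ref{support}) would give $z_j\le z_l+\bar w$. So $i\in\calN(U)$. Since $X\le\bar X$, the same event offers a job to $S_i$ in $\bar X$. Hence $\bar A_U$ also increases by $1$, and the first bracket does not increase.

Lemma \ref{barrier} gives $w_j(X_j(t)-\hat v_jt)\le h+\kappa(\omega+1)$ for $j\in G$. Together with (\ref{h}) this proves
\begin{equation}\label{upper}
 \E X_j(t)\le\hat v_jt+c\sqrt{\alpha t}\qquad\text{for all } j\in C_0 .
\end{equation}
For a bound in the other direction we count all the jobs. Since $\rho_j(s)\le\rho_j$,
\[
 \frac d{ds}\sum_j\E X_j(s)=\sum_i\lambda_i-\sum_j\mu_jp_{j0}\rho_j(s)\ \ge\ \sum_i\hat\lambda_i-\sum_j\hat\mu_j=\sum_j\hat v_j .
\]
So the numbers $\E X_j(t)-\hat v_jt$ have a non-negative sum, and each is bounded above by (\ref{upper}). Hence $\|\E X(t)-\hat vt\|\le c\sqrt{\alpha t}$ for every $t$. Lemma \ref{chain} completes this case.

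\smallskip\noindent\emph{Case 2: $G=\emptyset$.} Here $\hat v=0$. Add a Poisson stream of rate $r$ at the neighbourhood $\{1\}$, and call the new network $X^{(r)}$ and its speed vector $\hat v^{(r)}$. For $r<r'$, Lemma \ref{mono} gives a coupling in which $X^{(r)}\le X^{(r')}$ and the distance between them is at most the number of extra arrivals. So $\hat v^{(r)}$ is continuous in $r$. Also $\hat v^{(0)}=0$ and $\hat v_1^{(r)}\ge r-\mu_1$. Given $\eps>0$ we can therefore choose $r\le\mu_1+\eps$ with $\|\hat v^{(r)}\|=\eps$. The network $X^{(r)}$ has a non-zero speed, so Case 1 applies to it and gives
\[
 \E\sup_{s\le t}\|X(s)\|\le\E\sup_{s\le t}\|X^{(r)}(s)\|\le\eps t+c\sqrt{(2\alpha+\eps)t}.
\]
Letting $\eps\to0$ completes the induction.

\medskip\noindent\emph{(iii)} Deleting the events in a bounded time interval moves the path by a bounded amount. By Kolmogorov's zero--one law the upper limit is thus almost surely a constant $\sigma_j$.

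Let $Z_t=\sup_{s\le t}|X_j(s)-\hat v_js|$. By (ii), $\E Z_t=O(\sqrt t)$. So (\ref{bern}) gives, for $\eps>0$ and large $t$,
\[
 \P\bigl(Z_t\ge(1+\eps)\sqrt\alpha\,\ell(t)\bigr)\le(\log t)^{-1-\eps}.
\]
The Borel--Cantelli lemma along $t=(1+\eps)^n$ and the monotonicity of $Z_t$ show that $\sigma_j\le(1+\eps)^{3/2}\sqrt\alpha$. Hence $\sigma_j\le\sqrt\alpha$.

For the lower bound let $\theta_n$ be the time of the $n$th event. The sequence $a_n=X_j(\theta_n)$ depends only on the types and marks of the events, so it is independent of $(\theta_n)$. Let $(\theta_n')$ be a copy of $(\theta_n)$, independent of both. As $\theta_n\sim n/\alpha$, both $|a_n-\hat v_j\theta_n|/\ell(n)$ and $|a_n-\hat v_j\theta_n'|/\ell(n)$ have upper limit at most $\sigma_j/\sqrt\alpha$. The classical law of the iterated logarithm gives $\limsup|\theta_n-\theta_n'|/\ell(n)=\sqrt2/\alpha$. By the triangle inequality $\hat v_j\sqrt2/\alpha\le2\sigma_j/\sqrt\alpha$, as required. \qed

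\subsection{Proof of Theorem \ref{walk}}

Theorem \ref{path} and Doob's inequality give $\E\sup_{s\le t}|\xi_j(s)-v_js|=O(\sqrt t)$. The upper bound then follows from (\ref{bern}) exactly as in the proof of Theorem \ref{feedback}(iii).

For the lower bound, note that $\sum_lv_l(\pi)$ does not depend on $\pi$. Replacing every $\mu_l$ by $\mu_l-\delta/w_l$ therefore changes $\sum_lw_lv_l(\pi)^2$ by a constant, and raises every $w_lv_l$ by exactly $\delta$.

By Strassen's theorem \cite{S}, almost surely the uniform limit points as $t\to\infty$ of the paths
\[
 s\mapsto\ell(t)^{-1}\bigl((A_i(st)-\lambda_ist)_i\,,\ (R_l(st)-\mu_lst)_l\bigr),\qquad0\le s\le1,
\]
include every linear path $s\mapsto s(0,g)$ with $\sum_lg_l^2/\mu_l\le1$. Take $g_l=-\beta/w_l$, where $\beta=\pm(\sum_l1/(w_l^2\mu_l))^{-1/2}$. We obtain times $t_n\to\infty$ such that $\omega(t_n)$, computed with the rates $\lambda_i$ and $\mu_l-\beta\ell(t_n)/(t_nw_l)$, is $o(\ell(t_n))$. The constant $\kappa$ does not depend on the rates, so Theorem \ref{path} gives
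\[
 w_j\xi_j(t_n)=w_jv_jt_n+\beta\ell(t_n)+o(\ell(t_n)).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{counter}}

We build a module that sends out \emph{fewer} jobs when its buffer is busy, and join three copies in a ring. All weights equal $1$, and the integer $m$ will be chosen later.

\paragraph{The network} A \emph{gate} of duration $d$ consists of a slow station $g_0$ with service time $d$ and fast stations $g_1,\dots,g_m$ with service time $1/(100m)$. A job entering the gate is offered to $\{g_0,g_1\}$. On leaving $g_n$, for $1\le n<m$, it is offered to $\{g_0,g_{n+1}\}$. It is \emph{accepted} if it joins $g_0$, and \emph{rejected} if it leaves $g_m$. One of these happens within time $0.01$.

Module $k\in\Z/3\Z$ has four parts.
\begin{itemize}
\item A \emph{regulator} with service time $1.1$, fed by a Poisson stream of rate $1$. Its output goes to the buffer.
\item A \emph{buffer} with service time $1$ and queue length $q_k$. Its output enters the first gate.
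\item A first gate, of duration $1.05$. Rejected jobs leave the network. Accepted jobs enter the second gate after their service.
\item A second gate, of duration $1.5$. Accepted jobs leave the network after their service. Rejected jobs are \emph{passed on} to the buffer of module $k+1$.
\end{itemize}
Let $P_k(s,t]$ be the number of jobs passed on by module $k$ during $(s,t]$.

We start with empty gates, with $L$ jobs at each regulator, and with all services fresh. As $1>1/1.1$, the probability that no regulator ever empties tends to $1$ as $L\to\infty$. We work on that event, on which each regulator emits a job at the times $t_n=1.1n$, $n\ge1$.

Jobs enter any gate at least one time unit apart, so a fast station is always empty when it is offered a job. A job is therefore rejected if $g_0$ is occupied throughout its passage, and $g_0$ never holds two jobs. If $g_0$ is empty on entry then every offer is a tie. Give each entering job $m$ fair coins to break ties, and call it a \emph{fault} if all of them favour the fast station. A job that finds $g_0$ empty is accepted unless it is a fault. Let $\Phi(t)$ count the faults entering the six gates by time $t$. It is at most the number of successes in the first $\lfloor t\rfloor+1$ trials of six Bernoulli$(2^{-m})$ sequences, whatever the initial queue lengths.

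\paragraph{Three estimates} There is an absolute constant $c_1\ge1$, independent of $m$ and $L$, such that the following hold for $s<t$.
\begin{enumerate}[(a)]
\item $q_k(t)\ge q_k(s)+P_{k-1}(s,t]-(t-s)/11-c_1$. If $q_k>0$ on $(s,t)$ then the reverse inequality holds with $+c_1$ in place of $-c_1$.
\item If $q_k>0$ on $(s,t)$ then $P_k(s,t]\le\Phi(t)+c_1$.
\item $P_k(s,t]\ge\frac{10}{33}(t-s)-c_1\bigl(q_k(s)+P_{k-1}(s,t]+\Phi(t)+1\bigr)$.
\end{enumerate}

Estimate (a) holds because the regulator supplies jobs at rate $10/11$ and a busy buffer serves them at rate $1$.

For (b), a busy buffer emits jobs exactly one unit apart. The first gate then rejects the successor of each job it accepts. So jobs enter the second gate at least $1.99$ apart and find its slow station empty. Apart from a bounded number of jobs near time $s$, only faults are passed on.

For (c), let $W_n$ be the work in the buffer just before $t_n$, and let $b_n$ be the number of jobs passed to it in $[t_n,t_{n+1})$. Then $W_{n+1}\le(W_n-0.1)^++b_n$, and hence
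\[
 \lceil10W_{n+1}\rceil\le(\lceil10W_n\rceil-1)^++10b_n .
\]
Summing shows that at most $10(q_k(s)+P_{k-1}(s,t])$ of the indices $n$ with $t_n\in(s,t-5]$ have $W_n>0$. Split the indices in this range into disjoint consecutive triples. There are at least $\frac{10}{33}(t-s)-4$ of them.

If $W_n=0$ throughout a triple, three consecutive jobs leave the buffer at spacings $1.1$. As $1.1>1.06$, the last two find the slow station of the first gate empty. Unless one of them is a fault, both are accepted, and they enter the second gate at most $1.11$ apart. That gate cannot accept both, so one is passed on, and this happens during $(s,t]$. Each index with $W_n>0$ and each fault spoils at most one triple. This proves (c).

\paragraph{The oscillation} Say that \emph{phase $k$ starts at time $s$} if
\[
 q_k(s)\ge(s+L)/11+c_1\qquad\text{and}\qquad q_{k+1}(s)=0 .
\]
We choose the initial buffer contents so that phase $1$ starts at time $0$.

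Suppose phase $k$ starts at $s$, and let $s'\le\infty$ be the first later time at which $q_k=0$. By (a), $s'\ge2s+L$. For finite $t\in(s,s']$, apply (b) to module $k$, then (c) to module $k+1$, then (a) to module $k+2$. This gives
\begin{equation}\label{grow}
 q_{k+2}(t)\ge\tfrac7{33}(t-s)-c_2(\Phi(t)+1)
\end{equation}
with an absolute constant $c_2\ge1$. Fix $m$ so that $6c_22^{-m}<1/66$. By the strong law of large numbers, for large $L$ it has probability at least $1-\eps$ that no regulator empties and
\begin{equation}\label{faults}
 c_2(\Phi(t)+1)+c_1\le(t+L)/66\qquad\text{for all }t\ge0 .
\end{equation}
We work on this event. If $t\ge2s+L$ then $t-s\ge(t+L)/2$, so (\ref{grow}) and (\ref{faults}) give
\begin{equation}\label{next}
 q_{k+2}(t)\ge(t+L)/11+c_1\qquad\text{for finite } t\in[2s+L,s'] .
\end{equation}

If $s'$ were infinite, buffer $k+2=k-1$ would be busy from time $2s+L$ onwards. Then (b) and the reverse form of (a) would give $q_k(t)\le\Phi(t)-t/11+O(1)$, which is eventually negative by (\ref{faults}). So $s'$ is finite. By (\ref{next}) and $q_{k+3}(s')=q_k(s')=0$, phase $k+2$ starts at time $s'$.

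The phases therefore cycle through all three modules for ever, at times tending to infinity. Each $q_k$ is $0$ at arbitrarily large times, and exceeds $t/11$ at arbitrarily large times $t$. \qed

\end{document}
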